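\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\RR{{\mathbb{R}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{The converse to the stationary phase formula\\
and the wave trace of a degenerate closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The purpose of this paper is to answer a question of Zelditch on the
converse to the stationary phase formula, together with the corresponding
question for the Duistermaat--Guillemin trace formula. We begin with the
two classical statements.

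Let $\phi\in C^\infty(\RR^n)$ and $a\in C^\infty_c(\RR^n)$ be real
functions. Suppose that $0$ is the only critical point of $\phi$ and that
$a(0)\ne0$. If this point is nondegenerate, of signature $\sigma$, then,
as $k\to+\infty$,
\begin{equation}\label{e:morse}
\int e^{ik\phi}a\,dx\sim e^{ik\phi(0)}e^{i\pi\sigma/4}k^{-n/2}
\sum_{j\ge0}c_j(ik)^{-j},
\end{equation}
with real coefficients $c_j$ and $c_0\neq0$ \cite[Theorem 7.7.5]{H1}.

Now let $\Delta$ be the nonnegative Laplacian of a closed Riemannian
manifold. The wave trace $\theta(t)=\tr e^{-it\sqrt\Delta}$ can be
singular at a time $T>0$ only if $T$ is the length of a closed geodesic
\cite{CdV,Chaz}. If there is one such geodesic and it is nondegenerate,
the singularity is described by an expansion of the same kind as
\eqref{e:morse} \cite{DG}. In inverse spectral theory one wants to argue
in the opposite direction, from the form of the singularity to the
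nondegeneracy of the geodesics.

With such applications in mind, Zelditch asked \cite[Problem 12]{Z}
whether a phase with a single critical point must be a Morse function if
its oscillatory integral has the asymptotics of a Morse function. He asked
the same question for Morse--Bott functions. As in a trace formula, the
data here consist of one integral, with a given amplitude. We require
$a(0)\ne0$, since otherwise there are trivial counterexamples.

We show that both questions have a negative answer. In every dimension
$n\ge7$, each expansion \eqref{e:morse} is produced by a polynomial with a
single, degenerate critical point and a nonnegative amplitude
(Theorem~\ref{t:phase}). The phenomenon also occurs in spectral geometry:
on an eight-dimensional manifold, a degenerate closed geodesic can produce,
to all orders, the same wave trace singularity as a nondegenerate one
(Theorem~\ref{t:wave} and Corollary~\ref{c:pair}). On the other hand, both
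converses hold when the degeneracy has dimension at most three
(Theorems~\ref{t:small} and~\ref{t:smallwave}). In particular, Zelditch's
first question has a positive answer for $n\le3$, and so does its spectral
analogue on surfaces. We do not decide the first question for $n=4,5,6$.

It has been known since the work of Varchenko \cite{V} (see also
\cite{AGV}) that the leading term predicted by the Newton polyhedron of a
real phase can vanish. Our example combines such a cancellation with the
survival of the terms of order $k^{-n/2-j}$. Contributions of degenerate
periodic trajectories to the wave trace were studied by Popov \cite{Popov}.
Koval and Vig \cite{KV} constructed cancellations between different
billiard orbits of the same length. In our examples there is only one
closed geodesic of the given length.

\section{Preliminaries and main results}
By a {\bf symbol} we mean a smooth function $a(x,k)$, supported in a fixed
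compact set of $x$, with an expansion $a\sim\sum_{j\geq0}(ik)^{-j}a_j(x)$
that can be differentiated in $x$. We call it {\bf real} if all the $a_j$
are real. A {\bf cutoff} at a point is a smooth, compactly supported
function with values in $[0,1]$ that equals $1$ near the point.

Our constructions are based on the polynomial
\begin{equation}\label{e:phi}
\varphi(s,y)=s|y|^2+s^6,\qquad (s,y)\in\RR\times\RR^6 .
\end{equation}
The equations $2sy=0$ and $|y|^2+6s^5=0$ show that the origin is its only
critical point. Its Hessian there is zero.

\begin{ex}\label{ex:main}
For any cutoff $\chi$ at the origin of $\RR^7$, Lemma~\ref{l:moments}
below gives
\[
\int e^{ik\varphi}(1+3s^5)\chi\,ds\,dy
=e^{7\pi i/4}\Bigl(\frac\pi k\Bigr)^{7/2}+O(k^{-\infty})
=\int e^{ik|x|^2}\chi\,dx+O(k^{-\infty}).
\]
In the local coordinates $(s+s^6/2,y)$, the left-hand side has a real
analytic phase and an amplitude identically equal to $1$ near the origin.
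\end{ex}

\begin{thm}\label{t:phase}
Let $n\ge7$, let $\sigma\equiv n\pmod 2$, and let $c_0,c_1,\dots$ be real
numbers. There exist a real polynomial $\phi$ on $\RR^n$ and a function
$a\in C_c^\infty(\RR^n)$ such that:
\begin{enumerate}
\item the origin is the only critical point of $\phi$, and the Hessian
there has corank $7$;
\item $a\ge0$ and $a(0)=1$;
\item the expansion \eqref{e:morse} holds.
\end{enumerate}
\end{thm}

For a closed manifold $C$, regard $\phi$ and $a$ as functions on
$C\times\RR^n$. Then $\phi$ is not Morse--Bott, but its integral has the
same asymptotics as that of a Morse--Bott function with the same critical
manifold. Thus Theorem~\ref{t:phase} answers both parts of Zelditch's
problem.

The next theorem goes in the opposite direction. For $d=0$ it says that
\eqref{e:morse} implies nondegeneracy whenever $n\le3$.

\begin{thm}\label{t:small}
Let $\phi$ be a smooth real function on an $n$-manifold with a smooth
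positive density $dx$, and let $a$ be a symbol. Assume that the critical
points of $\phi$ in the support of $a$ form a compact connected
$d$-dimensional submanifold $C$, along which the Hessian has constant
corank $d+r$ with $r\le3$. Assume also that $a_0$ is real and is positive
on $C$. If
\[
\int e^{ik\phi}a\,dx=O(k^{-(n-d)/2}),\qquad k\to+\infty,
\]
then $r=0$.
\end{thm}

Let $M$ be a closed Riemannian manifold. We identify closed geodesics that
differ by a shift or a reversal of the parameter. We call $T>0$ a
{\bf simple length} if there is a closed geodesic $\gamma$ of length $T$
and no other closed geodesic has length in some open interval $J\ni T$,
$J\subset(0,\infty)$. The {\bf nullity} of $\gamma$ is
$\dim\ker(P_\gamma-I)$, where $P_\gamma$ is the linear Poincar\'e map. The
geodesic is {\bf nondegenerate} if its nullity is zero.

For a cutoff $\rho\in C_c^\infty(J)$ at $T$, put
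\[
W(k)=\int e^{ikt}\rho(t)\theta(t)\,dt .
\]
This function is rapidly decreasing as $k\to-\infty$. Its asymptotics as
$k\to+\infty$ do not depend on $\rho$ and determine $\theta$ near $T$
modulo smooth functions. If $\gamma$ is nondegenerate, the
Duistermaat--Guillemin formula \cite{DG} gives
\begin{equation}\label{e:DG}
W(k)=e^{ikT}\bigl(c+O(k^{-1})\bigr)
\end{equation}
with a constant $c\ne0$.

\begin{thm}\label{t:wave}
Let $B$ be a closed connected $7$-manifold. Let $T>0$, let $\sigma\in\ZZ$,
and let $c_0,c_1,\dots$ be real numbers. There is a smooth metric on
$B\times S^1$ for which $T$ is a simple length, the corresponding geodesic
is embedded and has nullity $7$, and
\begin{equation}\label{e:target}
W(k)\sim i^{-\sigma}e^{ikT}\sum_{j\ge0}c_j(ik)^{-j},\qquad k\to+\infty .
\end{equation}
\end{thm}

\begin{cor}\label{c:pair}
There are two metrics on $B\times S^1$ with a common simple length $T$ such
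that the corresponding geodesic is nondegenerate for the first metric and
degenerate for the second, and the difference of the two wave traces is
smooth near $T$.
\end{cor}

\begin{thm}\label{t:smallwave}
Let $T$ be a simple length of a closed Riemannian manifold, and assume that
the corresponding geodesic $\gamma$ has nullity at most $3$. If
\eqref{e:DG} holds with some constant $c$, then $\gamma$ is nondegenerate.
On a surface, the assumption on the nullity always holds.
\end{thm}

\section{The case of small corank}
In this section we compare the decay of an oscillatory integral with the
volume of the set where its phase is small.

\begin{proof}[Proof of Theorem~\ref{t:small}]
Suppose that $1\le r\le3$. We may assume that $\phi=0$ on $C$. Cutting off
$a$ near $C$ changes the integral by $O(k^{-\infty})$, so we may also
assume that $a$ is supported in a small tubular neighborhood of $C$ and
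that $a_0\ge0$.

Split the normal bundle of $C$ as $K\oplus K'$, where $K$, of rank $r$, is
the kernel of the normal Hessian. Write points of the neighborhood as
$(z,w)$, with $z\in K$ and $w$ in the corresponding fiber of $K'$. The
function $w\mapsto\phi(z,w)$ has a unique small critical point
$w(z)=O(|z|^2)$. This point is nondegenerate, and its signature is constant
because $C$ is connected. The function $\psi(z)=\phi(z,w(z))$ is
$O(|z|^3)$ and has no critical points off the zero section in the region
that we use.

Stationary phase in $w$ \cite[Theorem 7.7.6]{H1} expresses the integral as
\[
c\,k^{-(n-d-r)/2}\bigl(J_0(k)+k^{-1}J_1(k)+O(k^{-2})\bigr),\qquad
J_\nu(k)=\int_K e^{ik\psi}b_\nu\,dz,
\]
where $c\neq0$, $b_\nu\in C^\infty_c(K)$, $b_0\ge0$, and $b_0>0$ on $C$.
Approximating $b_1$ in $L^1$ by functions that vanish near $C$, we see that
$J_1(k)\to0$. The hypothesis therefore gives
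\[
J_0(k)=O(k^{-r/2})+o(k^{-1}).
\]
The same bound in terms of $|k|$ holds for negative $k$, since
$J_0(-k)=\overline{J_0(k)}$.

Fix a small $t_0>0$, and let $\mu(\epsilon)$ be the volume of
$\{z\in K:|z|\le t_0,\ |\psi(z)|\le\epsilon\}$. Then
\[
\mu(\epsilon)\le C_1\int_K b_0\,e^{-\psi^2/2\epsilon^2}dz
=\frac{C_1\epsilon}{\sqrt{2\pi}}\int_\RR J_0(k)\,e^{-\epsilon^2k^2/2}dk .
\]
Consequently,
\begin{equation}\label{e:sublevel}
\mu(\epsilon)=
\begin{cases}
O(\epsilon^{1/2}),& r=1,\\
O(\epsilon\log(1/\epsilon)),& r=2,\\
o(\epsilon\log(1/\epsilon)),& r=3.
\end{cases}
\end{equation}
Since $\psi=O(|z|^3)$, we also have $\mu(\epsilon)\ge c\,\epsilon^{r/3}$.
This contradicts \eqref{e:sublevel} for $r=1,2$.

Let $r=3$. If the cubic Taylor term of $\psi$ vanishes in every fiber,
then $\mu(\epsilon)\ge c\,\epsilon^{3/4}$, again a contradiction.
Otherwise, trivialize $K$ over a small open subset of $C$ and choose a unit
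vector $e$ on which the cubic term has a positive lower bound there. The
cubic term is odd. Hence, for small $t$, the function $\psi$ is positive on
a cap of fixed angular size around $te$ in the sphere $|z|=t$, and negative
on the opposite cap.

Thus $\psi$ has a zero between the caps on every meridian from $te$ to
$-te$. Its angular derivative is $O(t^3)$. If $t^3\ge A\epsilon$ with $A$
large, each meridian therefore contains an arc of angular length at least
$c\,\epsilon t^{-3}$, away from the poles, on which $|\psi|\le\epsilon$.
It follows that, for some $t_1>0$,
\[
\mu(\epsilon)\ge c\int_{(A\epsilon)^{1/3}}^{t_1}\epsilon t^{-3}\,t^2\,dt
\ge c'\epsilon\log(1/\epsilon),
\]
contrary to \eqref{e:sublevel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smallwave}]
We write a localized Schr\"odinger trace as an integral over geodesic
polygons. The method goes back to \cite{CdV}, and we use the version in
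\cite[Section 4]{LXZ}.

Let $n=\dim M$. Choose a cutoff $\chi$ at $1$ with support so small that
$\rho=1$ near $\{T\sqrt u:u\in\operatorname{supp}\chi\}$. Fix a large
integer $N$, put $\delta=T/N$, and consider
\[
Z(h)=\tr\bigl(e^{-i\delta h\Delta/2}\chi(h^2\Delta)\bigr)^N
=\tr g_h(\sqrt\Delta),
\]
where $g_h(k)=\chi(h^2k^2)^Ne^{-iThk^2/2}$ for $k>0$ and $g_h(k)=0$ for
$k\le0$.

By nonstationary phase, $(1-\rho(t))\int g_h(k)e^{ikt}dk$ is
$O(h^\infty)$ in the Schwartz space. Since $\theta$ is tempered, we obtain
\[
Z(h)=\frac1{2\pi}\int g_h(k)W(k)\,dk+O(h^\infty).
\]
Substitute \eqref{e:DG}. The remainder contributes $O(1)$, and the main
term contributes $O(h^{-1/2})$ by stationary phase. Hence
$Z(h)=O(h^{-1/2})$.

We now use the standard short-time parametrix (see
\cite[(4.3), (4.4)]{LXZ}). Modulo $O(h^\infty)$, the kernel of
$e^{-i\delta h\Delta/2}\chi(h^2\Delta)$ is
\[
(2\pi ih)^{-n/2}e^{id(x,y)^2/2\delta h}\,b(x,y,h^{-1}).
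\]
Here $b$ is a symbol, supported where $d(x,y)^2/\delta^2$ lies in an
arbitrarily small neighborhood of $\operatorname{supp}\chi$. Its leading
term is a positive function times $\chi(d(x,y)^2/\delta^2)$. It follows
that $h^{nN/2}Z(h)$ is, up to a nonzero constant and $O(h^\infty)$, an
oscillatory integral over $M^N$ with parameter $h^{-1}$ and phase
\[
\Phi(x_1,\dots,x_N)=\frac1{2\delta}\sum_{j=1}^N d(x_j,x_{j+1})^2,
\qquad x_{N+1}=x_1 .
\]

The critical points of $\Phi$ are closed geodesics subdivided into equal
arcs. Since $T$ is simple, those in the support of the amplitude form two
circles, one for each orientation of $\gamma$. The two circles contribute
equally, because the kernel is symmetric in $x$ and $y$. The leading
amplitude is positive on them. The kernel of the Hessian of $\Phi$ is the
space of periodic Jacobi fields, which has dimension $1+r$, where $r$ is
the nullity of $\gamma$.

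The contribution of one circle is thus $O(h^{(nN-1)/2})$, and
Theorem~\ref{t:small} with $d=1$ gives $r=0$. Finally, on a surface
$P_\gamma$ acts on a two-dimensional space, so $r\le2$.
\end{proof}

\section{The model phase function}
Throughout this section $F=\varepsilon\varphi$, where $\varepsilon=\pm1$
and $\varphi$ is given by \eqref{e:phi}. Give $s$ the weight $1/6$ and each
$y_i$ the weight $5/12$. The corresponding dilations and Euler field are
\[
\delta_r(s,y)=(r^{1/6}s,r^{5/12}y),\qquad
X=\tfrac16s\,\partial_s+\tfrac5{12}\,y\cdot\partial_y .
\]
We have $F\circ\delta_r=rF$, $XF=F$ and $\operatorname{div}X=8/3$.

Put $\Lambda=\frac1{12}\ZZ_{\ge0}$. For $w\in\Lambda$, let $P_w$ be the
finite-dimensional space of real polynomials of weight $w$. Let $\cF_w$ be
the space of smooth functions whose Taylor series at $0$ contain only
monomials of weight at least $w$. Then
$\cF_w\cF_{w'}\subset\cF_{w+w'}$, and a partial derivative lowers the
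weight by at most $5/12$.

\begin{lem}\label{l:weights}
There are real linear maps $m:P_w\to\mathbb C$ such that, for every cutoff
$\chi$ at $0$ and every $p\in P_w$,
\begin{equation}\label{e:m}
\int e^{ikF}p\chi\,dx=m(p)\,k^{-8/3-w}+O(k^{-\infty}).
\end{equation}
They satisfy
\begin{equation}\label{e:rec}
m(pF)=i\,(8/3+w)\,m(p).
\end{equation}
If $a\in\cF_w$ has compact support, then
$\int e^{ikF}a\,dx=O(k^{-8/3-w})$.
\end{lem}

\begin{proof}
Denote the integral in \eqref{e:m} by $I_p(k)$. Since
$Xe^{ikF}=ikFe^{ikF}$, integration by parts gives
\[
kI_p'(k)=ikI_{pF}(k)=-(8/3+w)I_p(k)-\int e^{ikF}p\,X\chi\,dx .
\]
The last integral is $O(k^{-\infty})$, because $X\chi$ vanishes near the
only critical point. Hence the derivative of $k^{8/3+w}I_p(k)$ is
$O(k^{-\infty})$. This proves \eqref{e:m} and \eqref{e:rec}. Changing
$\chi$ changes $I_p$ by $O(k^{-\infty})$.

For the last assertion, choose $\zeta\in C_c^\infty(\RR^7\setminus0)$ with
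$\sum_{r\in2^{\ZZ}}\zeta\circ\delta_{1/r}=1$ away from $0$. By Taylor's
formula, the functions $r^{-w}a\circ\delta_r$ are bounded in $C^\infty$ on
$\operatorname{supp}\zeta$ as $r\to0$. Therefore, for every $N$,
\[
\int e^{ikF}a\,(\zeta\circ\delta_{1/r})\,dx
=r^{8/3}\int e^{ikrF}(a\circ\delta_r)\,\zeta\,dx
=O\bigl(r^{8/3+w}(1+kr)^{-N}\bigr).
\]
Only $r$ bounded from above contribute, and summation over $r$ gives the
estimate.
\end{proof}

\begin{lem}\label{l:moments}
We have $m(1)=0$ and
$m(s^5)=\frac13\pi^{7/2}e^{7\varepsilon\pi i/4}$.
\end{lem}

\begin{proof}
By complex conjugation it is enough to take $\varepsilon=1$. Let
$\chi=\chi_1(s)\chi_2(|y|^2)$, where $\chi_1$ is an even cutoff supported
in $|s|\le1/2$ and $\chi_2=1$ on $[0,1]$. With $u=|y|^2$, the integral
\eqref{e:m} for $p=s^l$ becomes
\[
\frac{\pi^3}2\int_0^\infty\chi_2(u)\,u^2
\int e^{ik(su+s^6)}s^l\chi_1(s)\,ds\,du .
\]
For $u\ge1$ and $|s|\le1/2$, the $s$-derivative of the phase is at least
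$u/2$. The inner integral is then $O((ku)^{-\infty})$, so $\chi_2$ can be
replaced by $1$ at the cost of $O(k^{-\infty})$.

In the sense of distributions,
$\int_0^\infty u^2e^{iksu}du=2(i/k)^3(s+i0)^{-3}$. Hence our integral
equals
\[
\pi^3(i/k)^3\bigl\langle(s+i0)^{-3},\,s^l\chi_1(s)e^{iks^6}\bigr\rangle
+O(k^{-\infty}).
\]
Recall that $(s+i0)^{-3}=\mathrm{p.f.}\,s^{-3}-\frac{i\pi}2\delta''$, where
the finite part is an odd distribution.

For $l=0$ the test function is even and its second derivative vanishes at
$0$, so the pairing is zero. For $l=5$ the substitution $z=s^3$ shows that
the pairing is
\[
\int s^2\chi_1(s)e^{iks^6}ds=\frac13\int\chi_1(z^{1/3})e^{ikz^2}dz
=\frac13\Bigl(\frac\pi k\Bigr)^{1/2}e^{i\pi/4}+O(k^{-\infty}).
\]
Since $8/3+5/6=7/2$, the lemma follows.
\end{proof}

Put $V_w=m(P_w)$, a real subspace of $\mathbb C$. By \eqref{e:rec} and
Lemma~\ref{l:moments},
\begin{equation}\label{e:V}
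V_0=0,\qquad iV_w\subset V_{w+1},\qquad
i^je^{7\varepsilon\pi i/4}\,\RR\subset V_{5/6+j}\quad(j\ge0),
\end{equation}
and $m(F^j)=0$ for all $j\geq0$.

Let $a$ be a real symbol, and let $a_{j,w}\in P_w$ be the part of weight
$w$ in the Taylor series of $a_j$. Lemma~\ref{l:weights} and \eqref{e:V}
give
\begin{equation}\label{e:expansion}
\int e^{ikF}a\,dx\sim\sum_{w\in\Lambda}C_w\,k^{-8/3-w},\qquad
C_w=\sum_{0\le j\le w}i^{-j}m(a_{j,w-j})\in V_w .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:phase}]
Write $x=(s,y,z)$ with $z\in\RR^{n-7}$, and put $\phi=F(s,y)+|z|^2$.
Choose $\varepsilon$ so that $\sigma\equiv7\varepsilon+n-7\pmod4$. This is
possible because $\sigma\equiv n\pmod2$. Take
\[
a=\chi(s,y)\,\chi_0(z)\,\bigl(1+s^5b(F)\bigr),
\]
where $\chi,\chi_0$ are cutoffs at the origin and $b$ is a smooth real
function with Taylor series $\sum b_jt^j$.

The integral in $z$ equals
$(\pi/k)^{(n-7)/2}e^{i\pi(n-7)/4}+O(k^{-\infty})$. The integral in $(s,y)$
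has the expansion $\sum_jb_j\,m(s^5F^j)\,k^{-7/2-j}$. By \eqref{e:rec} and
Lemma~\ref{l:moments}, $m(s^5F^j)$ is a nonzero real multiple of
$i^{-j}e^{7\varepsilon\pi i/4}$. Thus there are real numbers $b_j$ for
which the product of the two integrals has the expansion \eqref{e:morse}.
Borel's theorem provides $b$. Finally, $a\ge0$ if the support of $\chi$ is
small enough.
\end{proof}

\section{Reduction of the wave trace to an oscillatory integral}
Fix a metric $g_B$ on $B$ that is Euclidean in a coordinate ball around a
point $o$, identified with $0\in\RR^7$. Extend the germ of
$F=\varepsilon\varphi$ to a smooth function on $B$, still denoted by $F$,
such that
\begin{equation}\label{e:F}
|F|<1/8,\qquad dF\neq0\ \text{ on }\ \{F=0\}\setminus\{o\}.
\end{equation}
To do this, start with an extension $F_0$ with $|F_0|<1/16$. Let
$\beta\ge0$ be a smooth function vanishing exactly on a small closed ball
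around $o$. Then take $F=F_0-t\beta$, where $t$ is a small regular value of
$F_0/\beta$ on $\{\beta>0\}$.

Call a real function $v\in C^\infty(B)$ {\bf admissible} if $v(o)=0$ and
$\|v\|_{C^6}\le\epsilon_0$, and put
\[
f=1+e^vF .
\]
Near $o$ we have $|F|=|XF|\le C|dF|$. By \eqref{e:F} and compactness, an
inequality of this form holds wherever $|F|$ is small enough. Since
$df=e^v(dF+F\,dv)$, we can fix $\epsilon_0>0$ and $\delta_0\in(0,1/4)$ with
the following property: for every admissible $v$, we have $3/4<f<5/4$, and
$o$ is the only critical point of $f$ in $\{|f-1|\le\delta_0\}$.

Equip $\widetilde M=B\times\RR$ and $M=B\times(\RR/\ell\ZZ)$ with the
metric
\[
g_B+f(x)^2d\tau^2 .
\]
For $\ell=1$ these metrics on $M$ have uniformly bounded curvature and
diameter, and their volumes are bounded below. By Cheeger's estimate
\cite{Ch}, their injectivity radii have a lower bound $\iota>0$ independent
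of $v$. The same bound holds on the cover $\widetilde M$. From now on
$0<2\ell<\iota$. Let $d$ be the distance on $\widetilde M$, and define the
{\bf displacement function}
\[
L(x)=d\bigl((x,0),(x,\ell)\bigr).
\]
When we speak of smooth dependence on $v$, we let $v$ vary in a
finite-dimensional family.

\begin{lem}\label{l:L}
There is $\ell_0>0$ such that, for all admissible $v$ and all
$\ell\le\ell_0$,
\begin{equation}\label{e:L}
L/\ell=f+\ell^2Q(df,df).
\end{equation}
Here $Q$ is a symmetric tensor on $B$, uniformly bounded in $C^1$, which
depends smoothly on $(x,v,\ell)$ up to $\ell=0$. The functions $L$ and $f$
have the same critical points.
\end{lem}

\begin{proof}
Consider the curves $u\mapsto(\exp_x(\ell^2\xi(u)),\ell u)$, $0\le u\le1$,
with $\xi(0)=\xi(1)=0$. Write
\[
f(\exp_xY)=f(x)+\eta(Y)+H(x,Y)(Y,Y),\qquad\eta=df_x,
\]
and regard $\eta$ temporarily as an independent bounded parameter. The
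length of the curve is then $\ell f(x)+\ell^3\cE(\xi;x,\eta,\ell)$, where
$\cE$ is smooth up to $\ell=0$ and
\[
\cE(\xi;x,\eta,0)=\int_0^1\Bigl(\eta(\xi)+\frac{|\xi'|^2}{2f(x)}\Bigr)du .
\]

At $\ell=0$ the Euler--Lagrange boundary value problem is linear and
uniquely solvable. The implicit function theorem continues its solution to
$\ell\le\ell_0$. For $\eta=0$ the solution is $\xi=0$, and both $\cE$ and
$\partial_\eta\cE$ vanish there. The critical value of $\cE$ therefore has
the form $Q(\eta,\eta)$, with $Q$ smooth in all the parameters. The $C^6$
bound on $f$ makes $\ell_0$ and the $C^1$ bound on $Q$ uniform.

For $\eta=df_x$ the solution is a geodesic of length less than $\iota$, so
it is minimizing. This proves \eqref{e:L}. Differentiation gives
$dL=\ell\,(I+O(\ell^2))\,df$, and the last assertion follows after
decreasing $\ell_0$.
\end{proof}

A closed geodesic on $M$ of length less than $3\ell/2$ lifts to a
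minimizing segment from $(x,\tau)$ to $(x,\tau+j\ell)$. We have $j\ne0$
because $3\ell/2<\iota$, and $|j|<2$ because $f>3/4$. By the first
variation formula, $x$ is a critical point of $L$, and hence of $f$. The
geodesic is therefore the circle $\{x\}\times(\RR/\ell\ZZ)$, of length
$\ell f(x)$.

It follows that $\ell$ is a simple length, with
$J=((1-\delta_0)\ell,(1+\delta_0)\ell)$ and
$\gamma=\{o\}\times(\RR/\ell\ZZ)$. Parallel transport around $\gamma$ is
trivial, and its Jacobi operator is $-\operatorname{Hess}f(o)=0$. The
normal Jacobi fields along $\gamma$ are thus affine functions of $\tau$,
and $\gamma$ has nullity $7$.

\begin{prop}\label{p:trace}
Put $\kappa=k\ell$. There is a universal constant $A>0$ such that
\begin{equation}\label{e:W}
W(k)=A\,\ell^{-6}e^{-7\pi i/4}\kappa^{7/2}
\int e^{ikL(x)}a(x,\kappa)\,dx+O(k^{-\infty}).
\end{equation}
Here $a$ is a real symbol supported near $o$, and $a_0(o)=1$. The Taylor
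coefficients of the $a_j$ at $o$ depend smoothly on $(v,\ell)$ up to
$\ell=0$. At $\ell=0$, the germ of $a_j$ is a constant multiple of
$f^{-5/2-j}$.
\end{prop}

\begin{proof}
Let $E(t)=\sin(t\sqrt\Delta)/\sqrt\Delta$. As $k\to+\infty$, we have,
modulo $O(k^{-\infty})$,
\begin{equation}\label{e:cos}
W(k)=2\int e^{ikt}\rho(t)\tr\cos(t\sqrt\Delta)\,dt
=-2ik\int e^{ikt}\rho(t)\tr E(t)\,dt .
\end{equation}
The term containing $\rho'$ is negligible, since the trace is smooth on the
support of $\rho'$.

By finite propagation speed, the kernel of $E(t)$ on $M$ is the sum of the
kernels $\widetilde E(t)$ on $\widetilde M$ over the deck translations, as
in \cite{Berard}. For $0<t<\iota$, the Hadamard parametrix
\cite[Section 17.4]{H3} in dimension eight is
\[
\widetilde E(t,p,p')\sim\frac1{2\pi^{7/2}}\sum_{\nu\ge0}4^{-\nu}
u_\nu(p,p')\,\chi_+^{\nu-7/2}\bigl(t^2-d(p,p')^2\bigr).
\]
Here $\chi_+^\alpha(t)=t_+^\alpha/\Gamma(\alpha+1)$, and the expansion is
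in increasing order of smoothness. The $u_\nu$ are real and smooth, they
depend smoothly on the metric, and $u_0(p,p)=1$.

Write $t^2-d^2=(t-d)(t+d)$, expand the second factor at $t=d$, and use
$\int e^{ikt}\chi_+^\alpha(t)\,dt=(i/k)^{\alpha+1}$. Where $\rho=1$ near
$d=d(p,p')$, this gives
\begin{equation}\label{e:kernel}
\int e^{ikt}\rho(t)\widetilde E\,dt\sim
\frac{e^{-5\pi i/4}k^{5/2}e^{ikd}}{2(2\pi d)^{7/2}}
\sum_{j\ge0}(ikd)^{-j}\sum_{\nu=0}^j\alpha_{j\nu}\,d^{2\nu}u_\nu,
\end{equation}
with universal real constants $\alpha_{j\nu}$ and $\alpha_{00}=1$.
Elsewhere the left-hand side is still $k^{5/2}e^{ikd}$ times a symbol,
supported where $d\in\operatorname{supp}\rho$, up to $O(k^{-\infty})$.

Thus only the translations by $\pm\ell$ contribute to \eqref{e:cos}, and
they contribute equally. For them $d=L(x)$, and the volume element is
$f\,dx\,d\tau$ with $0\le\tau\le\ell$. The only critical point of $L$ in
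$L^{-1}(J)$ is $o$, so we may localize near $o$. We obtain \eqref{e:W},
where, near $o$,
\[
a_j=f\,(L/\ell)^{-7/2-j}\sum_{\nu=0}^j\alpha_{j\nu}\,L^{2\nu}\,
u_\nu\bigl((x,0),(x,\ell)\bigr).
\]
The assertions about dependence on $(v,\ell)$ follow from
Lemma~\ref{l:L}. Finally, $u_0=1$ along the lift of $\gamma$, since the
Jacobi fields there are affine. Hence $a_0(o)=1$.
\end{proof}

Next we bring the phase to the model form, by the usual homotopy method.

\begin{lem}\label{l:normal}
There is a germ of diffeomorphism $\Psi$ at $o$, tangent to the identity,
such that $(L/\ell)\circ\Psi=1+F$ and
\[
b\circ\Psi-b\in\cF_{w+1/6}\qquad\text{for all }b\in\cF_w .
\]
It depends smoothly on $(v,\ell)$ up to $\ell=0$, and is the identity when
$v=0$ and $\ell=0$.
\end{lem}

\begin{proof}
First join $F$ to $G=e^vF$ by the path $G_t=e^{tv}F$, $0\le t\le1$. Since
$XF=F$,
\[
\partial_tG_t=Y_tG_t,\qquad Y_t=\frac{v}{1+tXv}\,X .
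\]
Next join $G$ to $L/\ell-1$ by the path $G_t=G+t\ell^2Q(dG,dG)$. Here
$dG_t=(I+tS)\,dG$ for a smooth matrix $S$. We have $S(o)=0$, since $G$
vanishes to third order at $o$. Thus again $\partial_tG_t=Y_tG_t$, now with
a vector field whose coefficients lie in the ideal generated by the first
derivatives of $G$. This ideal is contained in $\cF_{7/12}$.

In both cases $Y_t$ vanishes to second order at $o$ and maps $\cF_w$ into
$\cF_{w+1/6}$. The flow $\Psi_t$ of $-Y_t$ satisfies
$G_t\circ\Psi_t=G_0$ and is tangent to the identity. On jets of any fixed
order, $\Psi_t^*$ solves a linear differential equation whose generator
raises the weight by at least $1/6$. Hence $\Psi_t^*-I$ has the same
property. The composition of the two time-one maps is the required $\Psi$.
\end{proof}

Changing variables by $\Psi$ in \eqref{e:W} and applying
\eqref{e:expansion}, we obtain
\begin{equation}\label{e:C}
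W(k)\sim A\,\ell^{-6}e^{-7\pi i/4}e^{i\kappa}
\sum_{w\in\Lambda}C_w(v,\ell)\,\kappa^{5/6-w},\qquad
C_w(v,\ell)\in V_w .
\end{equation}
Each $C_w$ is a polynomial in finitely many Taylor coefficients of $\Psi$
and the $a_j$. It is therefore continuous in $(v,\ell)$ up to $\ell=0$.
When $v=0$ and $\ell=0$, every $a_j$ is a function of $F$. Since
$m(F^j)=0$ for all $j$, we get
\begin{equation}\label{e:zero}
C_w(0,0)=0,\qquad w\in\Lambda .
\end{equation}

\section{The choice of the metric}
It remains to prescribe the coefficients in \eqref{e:C}. The following
lemma allows us to do this one weight at a time.

\begin{lem}\label{l:triangular}
Let $v$ and $v+q$ be admissible, and let $0<\ell\le\ell_0$. Suppose that
$q-p\in\cF_{w+1/12}$, where $w>0$ and $p\in P_w$. Then
$C_{w'}(v+q,\ell)=C_{w'}(v,\ell)$ for $w'<w$, and
\[
C_w(v+q,\ell)=C_w(v,\ell)-(8/3+w)\,m(p).
\]
\end{lem}

\begin{proof}
The functions $v+\lambda q$, $0\le\lambda\le1$, are admissible, and the
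same cutoff $\rho$ can be used for all of them. Let a dot denote
differentiation in $\lambda$, and put $\eta=\dot f/f$. Then
\begin{equation}\label{e:eta}
\eta-pF\in\cF_{w+13/12},\qquad\nabla\eta\in\cF_{w+7/12}.
\end{equation}
The Laplacian of $M$ is
$\Delta=\Delta_B-\langle\nabla\log f,\nabla\,\cdot\,\rangle
-f^{-2}\partial_\tau^2$, so
\[
\dot\Delta=2\eta f^{-2}\partial_\tau^2
-\langle\nabla\eta,\nabla\,\cdot\,\rangle .
\]

By \eqref{e:cos}, $W(k)=\tr h(\Delta)+O(k^{-\infty})$, where
\[
h(\mu)=2\int e^{ikt}\rho(t)\cos(t\sqrt\mu)\,dt
\]
is smooth and rapidly decreasing on $[0,\infty)$. We have
\begin{equation}\label{e:variation}
\frac d{d\lambda}\tr h(\Delta)=\tr\bigl(\dot\Delta\,h'(\Delta)\bigr)
=-\int e^{ikt}\,t\rho(t)\tr\bigl(\dot\Delta E(t)\bigr)\,dt .
\end{equation}
The dependence of the volume element on $\lambda$ does not affect this
formula. Indeed, conjugation by $f^{1/2}$ places the operators on a fixed
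Hilbert space and adds to $\dot\Delta$ a commutator with $\Delta$, whose
trace against $h'(\Delta)$ is zero.

We evaluate \eqref{e:variation} as in Proposition~\ref{p:trace}. The factor
$t$ is replaced by $d$ to leading order, and $\partial_\tau^2$ produces the
leading factor $-k^2(\partial_\tau d)^2$. At $x=o$ we have $d=\ell$, $f=1$
and $(\partial_\tau d)^2=1$. So the factor $-2ik$ in \eqref{e:cos} is
replaced there by $2\ell k^2\eta=(-2ik)\,i\kappa\eta$. The first-order part
of $\dot\Delta$ produces at most one power of $k$. Hence
\eqref{e:variation} equals, modulo $O(k^{-\infty})$,
\[
A\,\ell^{-6}e^{-7\pi i/4}\kappa^{7/2}\int e^{ikL}
\bigl(i\kappa\,\eta\,b+\langle\nabla\eta,b'\rangle\bigr)dx .
\]
Here $b$ is a symbol with $b_0(o)=1$, and $b'$ is a vector-valued symbol,
both depending smoothly on $\lambda$.

By Lemma~\ref{l:normal}, Lemma~\ref{l:weights} and \eqref{e:eta}, the last
integral is
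\[
e^{i\kappa}\Bigl(i\,m(pF)\,\kappa^{-8/3-w}
+O(\kappa^{-8/3-w-1/12})\Bigr),
\]
uniformly in $\lambda$. By \eqref{e:rec}, $i\,m(pF)=-(8/3+w)m(p)$.
Integrating over $\lambda$ and comparing with \eqref{e:C} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wave}]
Multiply the metric on $M$ by $(T/\ell)^2$, so that $\gamma$ has length
$T$. The function $W(k)$ is then replaced by $(T/\ell)W(kT/\ell)$, which by
\eqref{e:C} has the expansion
\[
A\,T\ell^{-7}e^{-7\pi i/4}e^{ikT}
\sum_{w\in\Lambda}C_w(v,\ell)\,(kT)^{5/6-w}.
\]
Thus \eqref{e:target} holds provided that $C_w(v,\ell)=C_w^*(\ell)$ for all
$w$, where
\[
C^*_{5/6+j}(\ell)=A^{-1}\ell^7T^{j-1}e^{7\pi i/4}\,i^{-\sigma-j}c_j
\quad(j\ge0),
\]
and $C^*_w(\ell)=0$ for all other $w$. Take $\varepsilon=1$ if $\sigma$ is
even and $\varepsilon=-1$ if $\sigma$ is odd. Then $C_w^*(\ell)\in V_w$ by
\eqref{e:V}. Also $C^*_w(\ell)\to0$ as $\ell\to0$, for each $w$.

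Choose linear right inverses $S_w:V_w\to P_w$ of $m$. For $w>0$, define
recursively
\[
v_{<w}=\sum_{0<w'<w}\chi_{w'}p_{w'},\qquad
p_w=\frac{S_w\bigl(C_w(v_{<w},\ell)-C_w^*(\ell)\bigr)}{8/3+w},
\]
where the $\chi_w$ are cutoffs at $o$. We must choose $\ell$ and the
cutoffs so that all partial sums are admissible and the series converges.

For the finitely many $w\le5/2$, use one fixed cutoff. By \eqref{e:zero},
continuity of $C_w$ and induction on $w$, we have $p_w\to0$ as $\ell\to0$.
Fix $\ell>0$ so small that
\[
\sum_{0<w\le5/2}\|\chi_wp_w\|_{C^6}\le\epsilon_0/2 .
\]

For $w>5/2$, every monomial of $p_w$ has degree at least $12w/5>6$. Let
$D_w$ be the largest integer strictly less than $12w/5$. Then $D_w\ge6$,
$D_w\to\infty$, and $p_w=O(|x|^{D_w+1})$. Taking $\chi_w(x)=\chi(x/r_w)$
with $r_w$ small enough, we can arrange that
\[
\|\chi_wp_w\|_{C^{D_w}}\le2^{-12w}\epsilon_0/2 .
\]
Hence all partial sums are admissible, and $v=\sum_{w>0}\chi_wp_w$
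converges in $C^\infty(B)$ to an admissible function.

For every $w>0$ we have $v-v_{<w}-p_w\in\cF_{w+1/12}$.
Lemma~\ref{l:triangular} therefore gives
\[
C_w(v,\ell)=C_w(v_{<w},\ell)-(8/3+w)\,m(p_w)=C_w^*(\ell).
\]
For $w=0$ both sides vanish, since $V_0=0$. This proves \eqref{e:target}.
The assertions about $\gamma$ were established after Lemma~\ref{l:L}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pair}]
For the first metric, take $f=1+F$, where $F$ satisfies \eqref{e:F} and
equals $|x|^2$ near $o$, and take $\ell$ small. The proof of
Lemma~\ref{l:L} and the argument following it show that $T=\ell$ is a
simple length. The Jacobi operator along $\gamma$ is now $-2I$, so $\gamma$
is hyperbolic and hence nondegenerate.

The proof of Proposition~\ref{p:trace} gives \eqref{e:W} with a real symbol
satisfying $a_0(o)>0$. The function $L$ has a nondegenerate minimum at $o$.
By stationary phase, $W(k)$ has the expansion \eqref{e:target} with
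$\sigma=0$, real coefficients $c_j$ and $c_0>0$.

Theorem~\ref{t:wave} provides a second metric with the same $T$, the same
coefficients and a degenerate geodesic. For a common cutoff $\rho$, the
difference of the two functions $W(k)$ is rapidly decreasing as
$k\to\pm\infty$. The difference of the wave traces is therefore smooth
near $T$.
\end{proof}

\end{document}
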